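\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\ts}{\medskip\noindent{\bf Proof.}$\;\;$}
\newcommand{\ZZ}{{\bf Z}}
\newcommand{\QQ}{{\bf Q}}
\newcommand{\RR}{{\bf R}}
\newcommand{\CC}{{\bf C}}
\newcommand{\HH}{{\bf H}}
\newcommand{\PP}{{\bf P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\ccH}{{\mathcal H}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Ima}{\operatorname{Im}}

\title[Periods and theta constants of Abelian surfaces]
{Periods and theta constants of Abelian surfaces with an automorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the two theorems of Bonfanti and van Geemen on
Abelian surfaces with an automorphism of order three or four.
The endomorphism ring of such a surface is read off from the rows of its
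period matrix, and this also tells exactly when it is larger than the
expected quaternion order. We then obtain the equations of the Shimura curve
of discriminant $6$, a line in Barth's moduli space, from one application of
the Poisson summation formula.
\end{abstract}

\maketitle

\subsection*{Introduction}
Explicit families of Abelian surfaces with quaternionic multiplication are
not easy to come by. Hashimoto and Murabayashi \cite{HM} obtained two of them
by intersecting Humbert surfaces. Bonfanti and van Geemen \cite{BvG} deformed
instead the square of an elliptic curve, together with a $(1,d)$-polarization
and an automorphism of order $j=3$ or $4$. Their paper has two theorems
(we use the numbering of the arXiv version). Theorem 1.6 gives the
endomorphism ring of the general deformation, an order in the quaternion
algebra $(-j,d)_\QQ$. Theorem 3.5 identifies the family with $(j,d)=(3,2)$
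with a line in Barth's moduli space $M_{2,4}\subset\PP^5$, on which $S_4$ acts.
In this paper we reprove both, as Theorems \ref{endo} and \ref{line},
without using any result of \cite{BvG}.

That quaternions appear in such families goes back to Shimura \cite{Sh}.
The proof in \cite{BvG} finds an extra endomorphism from the N\'eron-Severi
group, quotes the theorem on the endomorphism algebra of a general member of a
family of type II, and then determines the integral elements.
Roulleau \cite[Section 2]{Ro} treats a larger class of tori with an
automorphism of order three, again starting from the lattice $H^2(A,\ZZ)$.
For $(j,d)=(3,2)$ the surfaces also arise as Prym varieties. Their quaternionic
multiplication was found by Petkova and Shiga \cite{PS} from period
computations, and Laga and Shnidman \cite{LS} gave two more proofs, one with
a unitary Shimura curve and one with a pencil of curves.

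Our proof uses only $2\times 2$ matrices. The fixed point equation for the
period matrix forces $\tau_{22}=d\tau_{11}$, which exhibits the extra
endomorphism. The vector $(1,0)$ then generates the period lattice over the
quaternion order, so any further endomorphism can be assumed to kill it.
Such an endomorphism forces a rational linear relation between
$1,\tau_{11},\tau_{12}$. In this way we also get the precise meaning of
`general'.

In \cite{BvG} the line is found after identifying a quotient of the paramodular
group with a group of order $2^{13}3^2$ normalizing a Heisenberg group,
lifting the automorphism to this group up to conjugacy, and comparing its
eigenspaces with $M_{2,4}$. None of these steps is needed here: along the
family, Poisson's formula for the theta constants becomes the system of linear
equations of the line. To see that the whole line is covered we use, as in
\cite{BvG}, the compactness of Shimura curves. The classical facts that we
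quote for this are stated in Section \ref{facts}.

The families, the line, the generators of $S_4$ and the idea of viewing the
line as an eigenspace are all due to Bonfanti and van Geemen.
The relation $\tau_{22}=d\tau_{11}$ is a singular relation in the sense of
Humbert. For such relations, and for the classical description of the period
lattice as a quaternion order, see \cite{Ha}, \cite{Ru}.
Applying the theta transformation formula along a fixed locus is also a known
device, see for example \cite{Ma}.

\section{The period matrices and the endomorphisms}

\subsection{The families}\label{fam}
Fix an integer $d>0$ and let $\Delta:=\diag(1,d)$. For $\tau$ in the Siegel
space $\HH_2$ we write
$$
\tau=\begin{pmatrix}a&b\\b&c\end{pmatrix},\qquad
\Omega_\tau:=\begin{pmatrix}\tau\\ \Delta\end{pmatrix},\qquad
\Lambda_\tau:=\ZZ^4\Omega_\tau,\qquad
A_{\tau,d}:=\CC^2/\Lambda_\tau~.
$$
So $\Lambda_\tau$ has the basis $r_1=(a,b)$, $r_2=(b,c)$, $r_3=(1,0)$,
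$r_4=(0,d)$. Matrices act on these row vectors from the right, and we identify
$\End(A_{\tau,d})$ with the ring of all $N\in M_2(\CC)$ such that
$\Lambda_\tau N\subset\Lambda_\tau$.
The polarization is the alternating form with matrix
$E_d=\left(\begin{smallmatrix}0&\Delta\\-\Delta&0\end{smallmatrix}\right)$.
A real matrix $M$ with $ME_d{}^t\!M=E_d$ acts on $\HH_2$ by the rule
$$
M\Omega_\tau\,=\,\Omega_{M\ast\tau}N\qquad\mbox{for some }N\in GL(2,\CC)~.
$$
This is the usual action of $R^{-1}MR\in Sp(4,\RR)$, where $R:=\diag(1,1,1,d)$.

Let $\epsilon:=1$ if $j=3$ and $\epsilon:=0$ if $j=4$, so that $4-\epsilon^2=j$,
and put
$$
\chi(t):=t^2+\epsilon t+1,\qquad
M_j:=\begin{pmatrix}-\epsilon&0&-1&0\\0&0&0&1\\1&0&0&0\\0&-1&0&-\epsilon
\end{pmatrix}~.
$$
The matrix $M_j$ has order $j$ and preserves $E_d$. The family of \cite{BvG}
is its fixed locus $\HH_{j,d}\subset\HH_2$. For $\tau\in\HH_{j,d}$, the equation
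$M_j\Omega_\tau=\Omega_\tau\phi$ defines the automorphism $\phi=\phi_j$ of
$A_{\tau,d}$.

\subsection{Proposition}\label{conic}
We have
$$
\HH_{j,d}=\{\tau\in\HH_2:\;c=da,\;\;b^2=d\chi(a)\},\qquad
\phi=\begin{pmatrix}a&b\\-b/d&-a-\epsilon\end{pmatrix}~.
$$
The function $z:=a+b/\sqrt d$ maps $\HH_{j,d}$ biholomorphically onto the upper
half plane $\HH_1$.

\ts
The last two rows of the equation $M_j\Omega_\tau=\Omega_\tau\phi$ say that the
rows of $\phi$ are $(a,b)$ and $(-b/d,-c/d-\epsilon)$. Its first two rows then
become
$$
b^2=d\chi(a),\qquad b(c-da)=0,\qquad b^2=d\chi(c/d)~.
$$
If $b\neq0$, these give $c=da$. They do so also if $b=0$, because then both $a$
and $c/d$ are the root of $\chi$ in $\HH_1$. This proves the first statement.

Let $z':=a-b/\sqrt d$. A symmetric matrix with $c=da$ is in $\HH_2$ if and only
if $z,z'\in\HH_1$. The equation $b^2=d\chi(a)$ can be written as
$(2z+\epsilon)(2z'+\epsilon)=-j$. Hence any $z\in\HH_1$ determines $z'$,
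holomorphically, and this $z'$ lies in $\HH_1$.
\qed

\subsection{Theorem}\label{endo}
Let $j\in\{3,4\}$ and $\tau\in\HH_{j,d}$. Then $A_{\tau,d}$ has an endomorphism
$\psi$ with
$$
\psi^2=d,\qquad (2\phi+\epsilon)\psi=-\psi(2\phi+\epsilon)~,
$$
and $\cO:=\ZZ[\phi,\psi]$ is an order in the quaternion algebra $(-j,d)_\QQ$.
Moreover,
$$
\End(A_{\tau,d})=\ZZ[\phi,\psi]
\quad\Longleftrightarrow\quad
1,a,b\;\mbox{ are linearly independent over }\QQ~.
$$
This condition holds for all but countably many $\tau\in\HH_{j,d}$.

\ts
Take
$$
\psi:=\begin{pmatrix}0&d\\1&0\end{pmatrix},\qquad\mbox{and note that}\quad
2\phi+\epsilon=\begin{pmatrix}2a+\epsilon&2b\\-2b/d&-(2a+\epsilon)\end{pmatrix}~.
$$
These two matrices anticommute, and their squares are $d$ and $-j$.
As $c=da$, we have $r_1\psi=r_2$ and $r_3\psi=r_4$. Together with $\psi^2=d$
this shows that $\psi$ preserves $\Lambda_\tau$.
The relations $\chi(\phi)=0$, $\psi^2=d$ and $\psi\phi=-(\phi+\epsilon)\psi$
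show that $\cO$ is spanned by $\phi,\phi\psi,1,\psi$. These elements send $r_3$
to $r_1,r_2,r_3,r_4$ respectively. So they are a basis of $\cO$, we have
$\cO\otimes\QQ\cong(-j,d)_\QQ$, and
\begin{equation}\label{free}
\cO\,\longrightarrow\,\Lambda_\tau,\qquad x\,\longmapsto\,r_3x,
\qquad\mbox{is bijective.}
\end{equation}

Suppose that $1,a,b$ are independent and let $f\in\End(A_{\tau,d})$.
By \eqref{free}, after subtracting an element of $\cO$ we may assume that
$r_3f=0$. So the first row of $f$ is zero. If $w$ is its second row, then
$$
r_1f=bw,\qquad r_2f=daw,\qquad r_4f=dw
$$
all lie in $\Lambda_\tau\cap\CC w$. This discrete group has rank at most two,
hence $w=0$. Thus $\End(A_{\tau,d})=\cO$.

Suppose that $1,a,b$ are dependent. As $a$ is not real, $b=\alpha a+\beta$ with
$\alpha,\beta\in\QQ$. The equation $(\alpha a+\beta)^2=d\chi(a)$ for $a$ is
non-trivial, since $\chi$ has distinct roots. So $k:=\QQ(a)$ is an imaginary
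quadratic field containing $b$, which leaves countably many $\tau$.
For these, $\QQ\Lambda_\tau=k^2$, so $\End(A_{\tau,d})_\QQ$ contains $M_2(k)$
and has dimension at least $8$.
\qed

\subsection{Remark}
For $j=4$ our relation is $\phi\psi=-\psi\phi$. The statement of
\cite[Theorem 1.6]{BvG} has this formula for $j=3$ as well. That is a slip,
since $\phi_3$ and $-\phi_3$ have different orders and so are not conjugate.
The relation proved there is the one above, with $1+2\phi_3$ in place of
$\phi_3$.

\subsection{The discriminant}\label{disc}
Let $x\mapsto\bar x$ be the canonical involution of $(-j,d)_\QQ$.
In the basis $1,\phi,\psi,\phi\psi$ the form $x\bar y+y\bar x$ has diagonal
blocks $T$ and $-dT$, where
$T=\left(\begin{smallmatrix}2&-\epsilon\\-\epsilon&2\end{smallmatrix}\right)$.
Its determinant is $(jd)^2$, so $\cO$ has reduced discriminant $jd$.

The algebra $(-3,2)_\QQ$ is ramified at $3$, because $2$ is not a square modulo
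$3$, and it is split over $\RR$. Hence it is ramified at some other prime.
Its discriminant divides that of $\cO$ and therefore equals $6$.
So for $(j,d)=(3,2)$ the order $\cO$ is the maximal order $\cO_6$ in the
division algebra of discriminant $6$ (see \cite[Chapters 14, 15]{Vo} for these
notions).

\section{The theta constants}

\subsection{Barth's coordinates}\label{coord}
From now on $(j,d)=(3,2)$, $\Delta=\diag(1,2)$ and $\zeta:=e^{\pi i/4}$.
Let $V$ be the space of complex valued functions $f(n,m)$ on
$K:=\ZZ/2\ZZ\times\ZZ/4\ZZ$. We view $f_m:=f(\cdot,m)$ as a column vector in
$\CC^2$. The coordinates $x_1,\ldots,x_8$ on $V$ used in \cite[\S2.1]{Ba} and
\cite{BvG} are given by $u_k={}^t(x_{2k-1},x_{2k})$, where
$$
u_1=f_0+f_2,\qquad u_2=f_1+f_3,\qquad u_3=f_0-f_2,\qquad u_4=f_1-f_3~.
$$
The involution $\iota f(n,m):=f(-n,-m)$ changes only the sign of $u_4$.
Thus the even functions define a $\PP^5$ with coordinates $x_1,\ldots,x_6$.

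The Heisenberg group $\ccH\subset GL(V)$ is generated by the scalars, the
translations, and the multiplications by characters of $K$. We denote by
$N(\ccH)_2$ the group of projective transformations which normalize $\ccH$ and
commute with $\iota$.

\subsection{Six operators}\label{ops}
Put
$$
H=\frac1{\sqrt2}\begin{pmatrix}1&1\\1&-1\end{pmatrix},\quad
S=\begin{pmatrix}1&0\\0&i\end{pmatrix},\quad
X=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad Z=S^2~.
$$
We will use the following standard operators on $V$. The second column gives
the image of $f$ and the third gives the image of $u=(u_1,u_2,u_3,u_4)$.
{\renewcommand{\arraystretch}{1.3}
$$
\begin{array}{c|l|l}
H&\frac1{\sqrt2}\sum_{n'}(-1)^{nn'}f(n',m)&(Hu_1,Hu_2,Hu_3,Hu_4)\\
F&\frac12\sum_{m'}i^{mm'}f(n,m')&(u_1,u_3,u_2,iu_4)\\
S&i^{n^2}f(n,m)&(Su_1,Su_2,Su_3,Su_4)\\
G&\zeta^{m^2}f(n,m)&(u_3,\zeta u_2,u_1,\zeta u_4)\\
P&f(n+m,m)&(u_1,Xu_2,u_3,Xu_4)\\
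Q&f(n,m+2n)&(u_1,u_2,Zu_3,Zu_4)
\end{array}
$$}%
All six commute with $\iota$, and they define elements of $N(\ccH)_2$.
Indeed, the Fourier transforms $H,F$ exchange the translations and the
characters in one variable. The operators $S,G$ commute with the characters, and
conjugation by them multiplies a translation by a character and a scalar.
Finally, $P,Q$ come from automorphisms of $K$.

\subsection{The theta map}
For $\tau\in\HH_2$ define the even function $\Theta(\tau)\in V$ by
$$
\Theta(\tau)(n,m)\,:=\sum_{l\,\in\,\ZZ^2+(n/2,\,m/4)}
\exp(2\pi i\,l\tau\,{}^tl)~.
$$
These are the theta constants of $A_{\tau,2}$ for twice its polarization, which
has type $(2,4)$ and normalized period matrix $2\tau$. The point
$[\Theta(\tau)]\in\PP^5$ is the moduli point of this surface with its level
structure in Barth's model.

\subsection{Lemma}\label{poisson}
The vector $\Theta(\tau)$ does not change when $b$ is replaced by $-b$. Moreover,
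$$
\Theta(\tau+\diag(1,0))=S\,\Theta(\tau),\qquad
\Theta(\tau+\diag(0,2))=G\,\Theta(\tau)~,
$$
$$
\Theta(-\Delta\tau^{-1}\Delta)\,=\,
\big(\tfrac12\det(\tau/i)\big)^{1/2}\,HF\,\Theta(\tau)~,
$$
with the branch of the square root which is positive for purely imaginary $\tau$.

\ts
For the first statement, change the sign of the first coordinate of $l$.
The next two hold term by term. For $T\in\HH_2$ and $w\in\RR^2$, Poisson's
formula reads
$$
\sum_{k\in\ZZ^2}e^{\pi i\,kT\,{}^tk+2\pi i\,k\,{}^tw}
\,=\,\det(T/i)^{-1/2}\sum_{l\in\ZZ^2+w}e^{-\pi i\,lT^{-1}\,{}^tl}~.
$$
Take $T=\frac12\Delta^{-1}\tau\Delta^{-1}$ and $w=(n/2,m/4)$. Collecting the
terms according to the class of $k$ in $K$, the left hand side is
$2\sqrt2\,(HF\Theta(\tau))(n,m)$. The right hand side is
$4\det(\tau/i)^{-1/2}\,\Theta(-\Delta\tau^{-1}\Delta)(n,m)$.
\qed

\subsection{Three classical facts}\label{facts}
Let $\Gamma(\ell)\subset Sp(4,\ZZ)$ be the principal congruence subgroup of
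level $\ell$.
\begin{enumerate}
\item[(a)] The square of an ample line bundle on an Abelian variety has no base
points (\cite[Section 4.1]{BL}). In particular, $\Theta(\tau)\neq0$ for all
$\tau$.
\item[(b)] For some $\ell$, the product of any two coordinates of $\Theta$ is a
modular form of weight one for $\Gamma(\ell)$ (\cite[Chapter II, \S5]{Mu}).
Hence $[\Theta(\tau)]$ is $\Gamma(\ell)$-invariant, and so is
$|g(\tau)|^4\det\Ima\tau$ for any linear combination $g$ of these coordinates.
\item[(c)] The group $\cO^1$ of elements of norm one of an order in an
indefinite quaternion division algebra over $\QQ$ is cocompact in $SL(2,\RR)$
(\cite[Theorem 5.4.1]{Ka}).
\end{enumerate}

\section{The Shimura curve as a line}

\subsection{The line and its symmetries}
Barth's variety $M_{2,4}\subset\PP^5$ is defined by (\cite[(3.9)]{Ba})
$$
x_1^2x_2^2=x_3^2x_4^2+x_5^2x_6^2,\qquad
x_1^4+x_2^4=x_3^4+x_4^4+x_5^4+x_6^4~.
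$$
Let $\PP^1_{QM}$ be the line of the points $[p(x,y)]$, where
$$
p(x,y):=(\sqrt2x,\;\sqrt2y,\;x+y,\;i(x-y),\;x-iy,\;x+iy)~.
$$
Substitution shows that it lies in $M_{2,4}$. In the notation of Section
\ref{ops}, its equations are
\begin{equation}\label{eqline}
u_2=SHu_1,\qquad u_3=HS^{-1}u_1~.
\end{equation}
The two transformations of $V$ considered in \cite[Theorem 3.5]{BvG} are
\begin{align*}
\tilde\nu_1(x)&=\big(x_5+x_6,\;x_6-x_5,\;\zeta(x_3-x_4),\;\zeta(x_3+x_4),\\
&\hspace{3cm}x_1+x_2,\;x_1-x_2,\;\zeta(x_8-x_7),\;\zeta(x_7+x_8)\big)~,\\
\tilde\nu_2(x)&=\big(x_4,\;-x_3,\;\zeta^3x_6,\;\zeta^3x_5,\;ix_1,\;-ix_2,\;
\zeta^3x_7,\;\zeta^3x_8\big)~.
\end{align*}

Notice that $\Lambda_{\tau+\Delta}=\Lambda_\tau$. Replacing $\tau$ by
$\tau+\Delta$ preserves the polarized surface and changes only its level
structure.

\subsection{Proposition}\label{inline}
If $\tau\in\HH_{3,2}$, then $[\Theta(\tau+\Delta)]\in\PP^1_{QM}$.

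\ts
Let $\tau_1:=\tau+\diag(0,2)$. By Proposition \ref{conic},
$$
\det\tau_1=a(2a+2)-b^2=-2,\qquad
-\Delta\tau_1^{-1}\Delta=\begin{pmatrix}a+1&-b\\-b&2a\end{pmatrix}~.
$$
Up to the sign of $b$, the last matrix is $\tau+\diag(1,0)$.
Writing $u:=\Theta(\tau+\Delta)$, Lemma \ref{poisson} therefore gives
$$
G^{-1}u\,=\,\kappa\,HFS^{-1}u,\qquad
\kappa=\big(\tfrac12\det(\tau_1/i)\big)^{1/2}=\pm1~.
$$
The sign is constant, as $\HH_{3,2}$ is connected. For $b=0$ we have
$\tau_1=\diag(e^{2\pi i/3},2e^{\pi i/3})$, so
$\kappa=e^{\pi i/12}e^{-\pi i/12}=1$.
The first and third components of the equation now read $u_3=HS^{-1}u_1$ and
$u_1=HS^{-1}u_2$. These are the equations \eqref{eqline}.
\qed

\subsection{Lemma}\label{compact}
The group $\cO_6^1$ acts on $\HH_{3,2}$. For any $\ell$, it has a subgroup
$\Gamma$ of finite index which acts by elements of $\Gamma(\ell)$, and
$\Gamma\backslash\HH_{3,2}$ is compact.

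\ts
Identify $\ZZ^4$ with $\cO_6$ by means of the basis $\phi,\phi\psi,1,\psi$.
By \eqref{free}, $M_3$ is the right multiplication by $\phi$.
We claim that $E_2(x,y)$ is the coefficient of $\phi$ in $\bar yx$.
Indeed, this coefficient is an alternating form, for which $\ZZ[\phi]$ and
$\ZZ[\phi]\psi$ are orthogonal. Its value on $(\phi,1)$ is $1$, and its value on
$(\phi\psi,\psi)$ is $2$ because $\bar\psi\phi\psi=2\phi+2$.

Consequently the left multiplications by the $\gamma\in\cO_6\otimes\RR$ with
$\bar\gamma\gamma=1$ preserve $E_2$ and commute with $M_3$. They form a closed
group of matrices $\cG\cong SL(2,\RR)$, which thus acts on $\HH_{3,2}$.
The stabilizers are compact, as they are in $Sp(4,\RR)$, so they have dimension
at most one. Hence the orbits are open in $\HH_{3,2}\cong\HH_1$, and there is
only one orbit.

Let $\Gamma$ consist of the $\gamma\in\cO_6^1$ with
$\gamma\equiv1$ modulo $2\ell\cO_6$. Their matrices $M$ are congruent to $I$
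modulo $2\ell$, so $R^{-1}MR\in\Gamma(\ell)$. By Section \ref{disc} and
\ref{facts}(c), $\Gamma$ is cocompact in $\cG$, and so
$\Gamma\backslash\HH_{3,2}$ is compact.
\qed

\subsection{Theorem}\label{line}
The line $\PP^1_{QM}\subset M_{2,4}$ is a Shimura curve parametrizing Abelian
surfaces with quaternionic multiplication by $\cO_6$. More precisely, it is the
image of the map
$$
\HH_{3,2}\,\longrightarrow\,M_{2,4},\qquad
\tau\,\longmapsto\,[\Theta(\tau+\Delta)]~,
$$
which factors over the compact quotient of $\HH_{3,2}$ by a congruence subgroup
of $\cO_6^1$.

The maps $\tilde\nu_1,\tilde\nu_2$ are in $N(\ccH)_2$. They preserve
$\PP^1_{QM}$, and their restrictions generate a subgroup of
$\operatorname{Aut}(\PP^1_{QM})$ isomorphic to $S_4$.

\ts
By Theorem \ref{endo} and Section \ref{disc}, the surfaces $A_{\tau,2}$ with
$\tau\in\HH_{3,2}$ have multiplication by $\cO_6$.
Choose $\ell$ as in \ref{facts}(b) and $\Gamma$ as in Lemma \ref{compact}.
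Since $\Theta(\tau+\Delta)=SG\,\Theta(\tau)$, the map factors over
$\Gamma\backslash\HH_{3,2}$. Its image lies in $\PP^1_{QM}$ by Proposition
\ref{inline}.

Given a point $q\in\PP^1_{QM}$, take a linear form $L$ which vanishes on
$\PP^1_{QM}$ only at $q$, and put $g(\tau):=L(\Theta(\tau+\Delta))$.
By \ref{facts}(a), a zero of $g$ in $\HH_{3,2}$ maps to $q$.
Suppose that there is no zero. With $z,z'$ as in the proof of Proposition
\ref{conic},
$$
\log\big(|g|^4\det\Ima\tau\big)\,=\,
4\log|g|+\log\Ima z+\log\Ima z'+\log2
$$
is then a smooth $\Gamma$-invariant function of $z\in\HH_1$, so it attains a
minimum. This is impossible, since $\log|g|$ is harmonic and the Laplacian of
the sum is
$$
-(\Ima z)^{-2}-|dz'/dz|^2(\Ima z')^{-2}\,<\,0~.
$$
Hence the image is all of $\PP^1_{QM}$.

From the table in Section \ref{ops} we read off
\begin{align*}
GPQH\,u&=(ZHu_3,\;\zeta XHu_2,\;Hu_1,\;\zeta XZHu_4)~,\\
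GPF\,u&=(u_2,\;\zeta Xu_3,\;u_1,\;\zeta^3Xu_4)~,\\
iS^2QPG^{-2}u&=(iZu_1,\;ZXu_2,\;iu_3,\;Xu_4)~.
\end{align*}
The first map is $\tilde\nu_1/\sqrt2$. The third followed by the second sends $u$
to $(ZXu_2,\zeta^3Xu_3,iZu_1,\zeta^3u_4)$, so it is $\tilde\nu_2$.
Thus $\tilde\nu_1,\tilde\nu_2\in N(\ccH)_2$. Substitution gives
$$
\tilde\nu_1\,p(x,y)=\sqrt2\,p(x,iy),\qquad
\tilde\nu_2\,p(x,y)=\tfrac1{\sqrt2}\,p(i(x-y),-x-y)~.
$$
In the coordinate $t=x/y$ the restrictions and their product are
$$
\nu_1(t)=-it,\qquad \nu_2(t)=i\,\frac{1-t}{1+t},\qquad
\nu_1\nu_2(t)=\frac{1-t}{1+t}~,
$$
of orders $4$, $3$ and $2$ (note that $\nu_2$ permutes $0,i,1$ cyclically).
So they generate a quotient of
$\langle s_1,s_2\mid s_1^4,\,s_2^3,\,(s_1s_2)^2\rangle\cong S_4$.
No proper quotient of $S_4$ has an element of order four, hence they generate
$S_4$.
\qed

\subsection{Remark}
Every Abelian surface $A$ with an action of $\cO_6$ occurs on the line.
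By Eichler's theorem $\cO_6$ has class number one (\cite[Section 17.8]{Vo}),
so the lattice of $A$ can be identified with the right module $\cO_6$.
The complex structure is then the left multiplication by some
$J\in\cO_6\otimes\RR\cong M_2(\RR)$ with $J^2=-1$. Such $J$ form two conjugacy
classes under $SL(2,\RR)$, and the complex structures of the $A_{\tau,2}$,
$\tau\in\HH_{3,2}$, fill up one of them by the proof of Lemma \ref{compact}.
Conjugation by the unit $1+\psi$, of norm $-1$, exchanges the two classes and
does not change the isomorphism class of $A$.

\end{document}
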